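\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}

\title{Vanishing of refined curve counts on complex surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
G\"ottsche and Shende attach to a $\delta$-dimensional linear system on a surface a sequence of polynomials $N^i(y)$, built from the $\chi_{-y}$ genera of its relative Hilbert schemes. They conjectured that $N^i=0$ for $i>\delta$, and their main theorem is the case of numerically trivial canonical class. We give a short proof which works on every smooth projective surface. After localization it suffices to check a Zariski dense set of torus weights, and there the assertion follows from the $q$-binomial theorem.
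\end{abstract}

\maketitle

\section{Introduction}

The total space $\cC$ of a general pencil of plane cubics has Euler number $12$, so the pencil has twelve nodal members. The Hirzebruch genus $\chi_{-y}(\cC)=1+10y+y^2$ refines this count. For $n\ge1$ the relative Hilbert scheme of $n$ points $\cC^{[n]}$ is a $\PP^{n-1}$-bundle over $\cC$, and hence
\[
\sum_{n\ge0}q^n\chi_{-y}(\cC^{[n]})=(1+y)+(1+10y+y^2)\,Q,
\qquad Q:=\frac{q}{(1-q)(1-qy)}.
\]
The expansion in $Q$ stops at the dimension of the linear system, and its last coefficient is the refined count.

Now let $L$ be a line bundle on a smooth complex projective surface $S$, put $g=1+\frac12(L^2+LK_S)$, and let $\cC\to\PP^\delta$ be the universal curve over a linear system $\PP^\delta\subset|L|$. G\"ottsche and Shende \cite{GS} define polynomials $N^i_{\cC/\PP^\delta}(y)$ by
\begin{equation}\label{eq:N}
\sum_{n\ge0}q^{n+1-g}\chi_{-y}(\cC^{[n]})=\sum_{i\ge0}N^i_{\cC/\PP^\delta}\,Q^{i+1-g}.
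\end{equation}
At $y=1$, for a general linear system in a sufficiently ample $|L|$, the terms with $i>\delta$ vanish and $N^\delta$ counts the $\delta$-nodal curves \cite{PT,KST}. That is proved one curve at a time, a method which is not available for the $\chi_{-y}$ genus. Our purpose is to give a simple proof of the following.

\begin{thm}\label{thm:main}
Let $S$ be any smooth projective surface, and suppose that all the $\cC^{[n]}$ are nonsingular. Then $N^i_{\cC/\PP^\delta}=0$ for $i>\delta$.
\end{thm}

For numerically trivial $K_S$ this is the main theorem of G\"ottsche and Shende \cite[Thm.~6]{GS}. For general $S$ it is their conjecture \cite[Conj.~5]{GS}, of which we know no earlier proof. We also prove the other forms of the statement given in \cite[Sec.~3]{GS}. The basic one concerns tautological integrals. Put
\[
\phi(z)=\frac{1-e^{-z}}{1-ye^{-z}},\qquad X(E)=\prod_j\frac{e_j}{\phi(e_j)}
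\]
for a bundle $E$ with Chern roots $e_j$, so that $\chi_{-y}(Y)=\int_YX(TY)$ for $Y$ smooth and projective, by Hirzebruch--Riemann--Roch. Let $l_1,\dots,l_n$ be the Chern roots of the tautological bundle $L^{[n]}$ on the Hilbert scheme $S^{[n]}$, and set\footnote{The series so named in \cite{GS} is $D^{S,L}((1-y)x,q)$, which has coefficients in $\Q[y]$. The rescaling does not affect Theorem~\ref{thm:D}.}
\[
D^{S,L}(x,q)=\sum_{n\ge0}q^n\int_{S^{[n]}}X(TS^{[n]})\prod_{j=1}^n\phi(l_j+x),
\qquad \widetilde D^{S,L}=(Q/q)^{g-1}D^{S,L}.
\]

\begin{thm}\label{thm:D}
For all $S$, $L$ and $i$, the coefficient of $Q^i$ in $\widetilde D^{S,L}$ is divisible by $x^i$.
\end{thm}

In Section~\ref{sec:plane} we prove the analogue of Theorem~\ref{thm:D} for the affine plane, where the series is a sum over partitions depending on three torus weights. The analogue asserts that certain rational functions of the weights vanish, so we may choose the weights from any Zariski dense set. For a suitable choice, the sum becomes a sum over $r$ unconstrained nonnegative integers. It is then a linear combination of products of $q$-binomial series, whose poles and symmetry under $q\mapsto1/qy$ can be read off.

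In Section~\ref{sec:systems} we multiply the local series over the fixed points of a toric surface, and pass to all surfaces by the universality theorem of Ellingsrud, G\"ottsche and Lehn \cite{EGL}.

\medskip

We compare this with earlier work. The argument of \cite{GS} also uses \cite{EGL}. In addition it uses the Macdonald formula for families of singular curves \cite{MY,MS}, which rests on the decomposition theorem, in the setting of mixed Hodge modules. It applies this to K3 and abelian surfaces of every genus, through Mukai's smoothness theorem \cite{Muk}, and ends with an analysis of the degrees of coefficients (see Remark~\ref{rem:formal}). None of these further ingredients appears below. The sequel \cite{GS2} takes the vanishing theorem as an input.

The reductions in Section~\ref{sec:systems} are standard. They are used in \cite[Sec.~3.1]{GS} for computer calculations. Arbesfeld \cite{A} and G\"ottsche and Mellit \cite{GM} use such reductions, with identities of Macdonald polynomials, to study other tautological series; symmetry and regularity of the local series are the key properties in \cite{GM}. The idea of cutting a sum over partitions down to $r$ rows, and then continuing in $r$, is taken from Borodin and Olshanski \cite{BO}. Our specialization is the one written $t=q^k$ in Macdonald's theory \cite[VI.9]{Mac}, and the resulting sum is a variant of a discrete $\beta$-ensemble \cite{BGG}. What we add is the observation that these devices give the vanishing.

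\medskip
\noindent{\bf Notation.} We take coefficients in $\Lambda=\Q[[y]]$, so that $\phi(z)$ is $z$ times a unit of $\Lambda[[z]]$. As $Q\in q+q^2\Z[y][[q]]$, a power series in $q$ is the same thing as a power series in $Q$. A bar over a torus character inverts all its variables. We write
\[
\ell(q)=\sum_{n\ge1}\frac{1-y^n}{n^2}\,q^n .
\]

\section{Invariants of the affine plane}\label{sec:plane}

\subsection{The local series}

Let a torus act on $\C^2$ with tangent weights $\eps_1,\eps_2$, so that the coordinates $z_1,z_2$ have characters $t_1=e^{-\eps_1}$, $t_2=e^{-\eps_2}$. The fixed points of the Hilbert schemes are the monomial ideals $I_\lambda$, where the partition $\lambda$ is the set of $(i,j)$ with $z_1^iz_2^j\notin I_\lambda$. The dual of $\C[z_1,z_2]/I_\lambda$ and the cotangent space at $I_\lambda$ have characters
\begin{equation}\label{eq:char}
V_\lambda=\sum_{(i,j)\in\lambda}t_1^{-i}t_2^{-j},\qquad
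\Omega_\lambda=V_\lambda+t_1t_2\overline V_\lambda-(1-t_1)(1-t_2)V_\lambda\overline V_\lambda .
\end{equation}
Moreover $\Omega_\lambda=\sum(t_1^{a+1}t_2^{-b}+t_1^{-a}t_2^{b+1})$, summed over the boxes of $\lambda$, where $a,b\ge0$ are the arm and leg lengths. For these formulas see \cite{ES} and \cite[Ch.~5]{N}.

For a virtual character write $\phi[\sum n_we^{-w}]=\prod\phi(w)^{n_w}$. For the trivial line bundle with weight $u$, the fixed point formula for $D^{S,L}(0,q)$ reads
\[
Z(\eps_1,\eps_2,u)=\sum_\lambda q^{|\lambda|}\,\frac{\phi[e^{-u}V_\lambda]}{\phi[\Omega_\lambda]} ,
\]
and we take this as a definition. To keep track of degrees we scale all weights by a variable $h$, and we normalize as follows:
\begin{equation}\label{eq:Ztilde}
\widetilde Z(\eps_1,\eps_2,u)=Z(h\eps_1,h\eps_2,hu)\cdot
\exp\Big(-\frac{u}{\eps_1\eps_2}\frac{\ell(q)}{h}\Big)\cdot
\Big(\frac Qq\Big)^{\frac{u(u-\eps_1-\eps_2)}{2\eps_1\eps_2}} .
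\end{equation}
This lies in $R((h))[[Q]]$, where $R$ is obtained from $\Lambda[\eps_1,\eps_2,u]$ by inverting the nonzero forms $a\eps_1-b\eps_2$ with $a,b\in\Z_{\ge0}$. The coefficient of $h^mQ^i$ is homogeneous of degree $m$ in $\eps_1,\eps_2,u$.

\begin{defn}
A power series in $Q$, whose coefficients are Laurent series in $h$, is \emph{admissible} if for each $i$ the coefficient of $Q^i$ contains only powers $h^m$ with $m\ge i$.
\end{defn}

Sums and products of admissible series are admissible. So is the exponential of an admissible series which vanishes at $Q=0$.

\begin{prop}\label{prop:local}
The series $\widetilde Z$ is admissible.
\end{prop}

The proof occupies the rest of this section. We will recognize admissible series by the following criterion. Let $\iota$ be the involution $q\mapsto1/qy$ of the projective line over $\Q(y)$.

\begin{lem}\label{lem:crit}
Let $f(q)$ be an $\iota$-invariant rational function. Suppose its only poles on $\PP^1$ are at $q=1$ and $q=1/y$, and have order at most $m$. Then $f$ is a polynomial in $Q$ of degree at most $m$.
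\end{lem}

\begin{proof}
The function $Q$ is $\iota$-invariant of degree two, so $f$ is a rational function of $Q$. The points $1$ and $1/y$ are the poles of $Q$. Hence the only pole of $f$ on the $Q$-line is at infinity, with order at most $m$.
\end{proof}

\subsection{One row}

From now on $t=e^{-h}$, and for $m\in\Z$ we put
\[
[m]=\phi(mh)=\frac{1-t^m}{1-yt^m}.
\]
Thus $[0]=0$, and otherwise $[m]$ is $h$ times a unit of $\Lambda[[h]]$. With $[m]!=[1][2]\cdots[m]$, consider the $q$-binomial series
\[
F(q)=\sum_{m\ge0}\frac{q^m}{[m]!}.
\]
Its coefficients satisfy $(1-t^m)F_m=(1-yt^m)F_{m-1}$, which says that
\begin{equation}\label{eq:qbin}
\frac{F(qt)}{F(q)}=\frac{1-q}{1-yqt}.
\end{equation}

\begin{lem}\label{lem:F}
The following series are admissible.
\begin{enumerate}
\item $\widetilde F:=F\cdot e^{-\ell(q)/h}\cdot(q/Q)^{1/2}$.
\item $G_k+G_{-k}$, where $k\in\Z^r$ satisfies $\sum k_j=0$, and $G_k:=\prod_{j=1}^r F(qt^{k_j})/F(q)$.
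\end{enumerate}
\end{lem}

\begin{proof}
(1) Taking logarithms in \eqref{eq:qbin} gives
\[
\log F=\sum_{n\ge1}\frac{q^n}{n}\,\frac{1-y^nt^n}{1-t^n}
=\sum_{n\ge1}\frac{q^n}{n}\Big(\frac{1+y^n}{2}+\frac{1-y^n}{2}\coth\frac{nh}2\Big).
\]
Write $\frac12\coth\frac z2=\frac1z+\sum_{j\ge0}b_jz^{2j+1}$. Since $\sum q^n(1+y^n)/n=\log(Q/q)$ and $\sum q^n(1-y^n)=(1-y)Q$, we obtain
\[
\log\widetilde F=(1-y)\sum_{j\ge0}b_j\,h^{2j+1}\Big(q\frac{d}{dq}\Big)^{2j}Q .
\]
The involution $\iota$ changes the sign of $q\frac d{dq}$. So Lemma~\ref{lem:crit} applies to $(q\frac d{dq})^{2j}Q$ with $m=2j+1$. Thus $\log\widetilde F$ is admissible, and so is $\widetilde F$.

(2) Let $f_n=F(qt^n)/F(q)$. By \eqref{eq:qbin}, for $n\ge0$,
\[
f_n=\prod_{a=0}^{n-1}\frac{1-qt^a}{1-yqt^{a+1}},\qquad
f_{-n}=\prod_{a=0}^{n-1}\frac{1-yqt^{-a}}{1-qt^{-a-1}} .
\]
Comparing factors, $f_n\circ\iota=(yt)^{-n}f_{-n}$ for all $n\in\Z$. As $\sum k_j=0$, it follows that $G_k\circ\iota=G_{-k}$. For the same reason, $G_k$ is a product of ratios
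\[
\frac{1-vt^a}{1-vt^b}=\frac{1+(1-t^a)\frac v{1-v}}{1+(1-t^b)\frac v{1-v}},
\qquad v\in\{q,qy\},\quad a,b\in\Z .
\]
Here $1-t^a$ and $1-t^b$ are divisible by $h$. So $G_k$ is a power series in $h$, and its coefficient of $h^m$ is a polynomial of total degree at most $m$ in $\frac q{1-q}$ and $\frac{qy}{1-qy}$. Lemma~\ref{lem:crit} now applies to the coefficient of $h^m$ in $G_k+G_{-k}$.
\end{proof}

\subsection{Several rows}

Fix positive integers $r$ and $\beta$, and specialize
\begin{equation}\label{eq:spec}
(\eps_1,\eps_2,u)=(1,-\beta,-r\beta).
\end{equation}
None of the forms inverted in $R$ vanishes here. Put
\[
\rho=\big((r-1)\beta,\dots,\beta,0\big),\qquad M=|\rho|=\beta\binom r2,
\]
and for $\mu\in\Z_{\ge0}^r$ define
\[
\Psi(\mu)=\prod_{i\ne j}\prod_{s=0}^{\beta-1}[\mu_i-\mu_j-s],\qquad
w(\mu)=\frac{\Psi(\mu)}{[\mu_1]!\cdots[\mu_r]!}.
\]

\begin{lem}\label{lem:rows}
We have
\[
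r!\,w(\rho)\,q^M\,Z(h,-\beta h,-r\beta h)=\sum_{\mu\in\Z_{\ge0}^r}q^{|\mu|}\,w(\mu).
\]
\end{lem}

\begin{proof}
In \eqref{eq:char} we now have $t_1=t$ and $t_2=t^{-\beta}$, and the numerator of the term of $\lambda$ in $Z$ is $\phi[t_2^rV_\lambda]$. If $(0,r)\in\lambda$, this has the factor $\phi(0)=0$. So only partitions with at most $r$ rows $\lambda_1\ge\dots\ge\lambda_r\ge0$ contribute, where $\lambda_j$ is the number of boxes $(i,j-1)$. They correspond, by $\mu=\lambda+\rho$, to the $\mu\in\Z_{\ge0}^r$ with $\mu_j-\mu_{j+1}\ge\beta$ for all $j<r$.

Put $A_\mu=\sum_jt^{\mu_j}$ and $W=A_\mu-A_\rho$. Summing along each row gives
\[
V_\lambda=\frac{t^{(r-1)\beta+1}}{1-t}\,\overline W,\qquad
\overline V_\lambda=-\frac{t^{-(r-1)\beta}}{1-t}\,W .
\]
We substitute these in \eqref{eq:char}, and use $(1-t^{-\beta})A_\rho=t^{(r-1)\beta}-t^{-\beta}$ and $(1-t^{-\beta})\overline A_\rho=1-t^{-r\beta}$:
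\begin{align*}
\Omega_\lambda-t_2^rV_\lambda
&=\frac t{1-t}\Big((t^{(r-1)\beta}-t^{-\beta})\overline W-t^{-r\beta}W+(1-t^{-\beta})W\overline W\Big)\\
&=\frac t{1-t}\Big((1-t^{-\beta})(A_\mu\overline A_\mu-A_\rho\overline A_\rho)-(A_\mu-A_\rho)\Big)
\;=\;E_\mu-E_\rho ,
\end{align*}
where
\[
E_\mu=\sum_j\sum_{m=1}^{\mu_j}t^m-\sum_{i\ne j}\sum_{s=0}^{\beta-1}t^{\mu_i-\mu_j-s}.
\]
No exponent in $E_\mu$ or $E_\rho$ is zero, and $\phi[-E_\mu]=w(\mu)$. So the term of $\lambda$ in $Z$ is $q^{|\mu|-M}w(\mu)/w(\rho)$.

Finally, $w$ is symmetric in the $\mu_j$, and it vanishes if $|\mu_i-\mu_j|<\beta$ for some $i\ne j$. Hence the sum over all of $\Z_{\ge0}^r$ is $r!$ times the sum over the $\mu$ of the form $\lambda+\rho$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
We first treat the weights \eqref{eq:spec}, writing $Z=Z(h,-\beta h,-r\beta h)$. The factor $\Psi(\mu)$ is the value at $\zeta_j=t^{\mu_j}$ of
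\[
\prod_{i\ne j}\prod_{s=0}^{\beta-1}\frac{1-t^{-s}\zeta_i/\zeta_j}{1-yt^{-s}\zeta_i/\zeta_j}
=\sum_{d\ge0}y^d\,\psi_d(\zeta_1,\dots,\zeta_r).
\]
Each $\psi_d$ is a Laurent polynomial, homogeneous of degree zero, and invariant under inverting all the $\zeta_j$. It is therefore a finite $\Q[t^{\pm1}]$-linear combination of the $\zeta^k+\zeta^{-k}$ with $\sum k_j=0$. For a single monomial $\zeta^k$ the sum over $\mu$ factors:
\[
\sum_{\mu\in\Z_{\ge0}^r}\;\prod_{j=1}^r\frac{q^{\mu_j}t^{k_j\mu_j}}{[\mu_j]!}=\prod_{j=1}^rF(qt^{k_j})=F^r\,G_k .
\]
Consequently
\[
P:=F^{-r}\sum_{\mu}q^{|\mu|}w(\mu)=\sum_{d\ge0}y^dP_d,
\]
where each $P_d$ is a finite $\Q[t^{\pm1}]$-linear combination of the series $G_k+G_{-k}$. By Lemma~\ref{lem:F}(2), the coefficient of $Q^i$ in $P_d$ lies in $h^i\Q[[y,h]]$. The sum over $d$ converges $y$-adically in this ideal, so $P$ is admissible.

Let $U=(q/Q)^MF^{-r}Z$, a power series in $Q$. Lemma~\ref{lem:rows} says that
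\[
r!\,w(\rho)\,Q^M\,U=P .
\]
The quotient defining $w(\rho)$ has $2M$ factors $[m]$ in the numerator and $M$ in the denominator, all with $m\ne0$. So $w(\rho)$ is $h^M$ times a unit of $\Lambda[[h]]$. Since the coefficient of $Q^{M+i}$ in $P$ is divisible by $h^{M+i}$, the coefficient of $Q^i$ in $U$ is divisible by $h^i$. That is, $U$ is admissible.

At the weights \eqref{eq:spec} we have
\[
\frac u{\eps_1\eps_2}=r,\qquad\frac{u(u-\eps_1-\eps_2)}{2\eps_1\eps_2}=-M-\frac r2 .
\]
So \eqref{eq:Ztilde} becomes $\widetilde Z(1,-\beta,-r\beta)=\widetilde F^{\,r}U$, which is admissible by Lemma~\ref{lem:F}(1).

Now let the weights be variables, and let $m<i$. The coefficient of $h^mQ^i$ in $\widetilde Z$ is a homogeneous element of $R$, and we have shown that it vanishes at $(1,-\beta,-r\beta)$ for all $r,\beta\ge1$. These points are Zariski dense in the plane $\eps_1=1$, so the coefficient is zero.
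\end{proof}

\section{Invariants of linear systems}\label{sec:systems}

\subsection{Tautological integrals}

In this subsection $S$ may be disconnected. We use the following result.

\begin{thm}\label{thm:EGL} \cite[Thm.~4.1 and its proof]{EGL}.
Fix $n$ and a polynomial in the Chern classes of $TS^{[n]}$ and $L^{[n]}$. Its integral over $S^{[n]}$ is a polynomial in $L^2$, $LK_S$, $K_S^2$, $c_2(S)$, with coefficients independent of $(S,L)$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Suppose first that $S$ is a disjoint union of toric surfaces, and linearize $L$ for the torus $T=(\C^*)^2$. At a fixed point $p$, let $\eps_1^p,\eps_2^p$ be the tangent weights and $u^p$ the weight of $L$. These are linear forms in the equivariant parameters $s_1,s_2$, and $\eps_1^p,\eps_2^p$ are independent. Taking the integrals in $D^{S,L}$ equivariantly gives a series $D_T\in\Lambda[[s_1,s_2,x,q]]$ which equals $D^{S,L}$ at $s_1=s_2=0$.

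A $T$-fixed subscheme of $S$ is a choice of a monomial ideal at each $p$. The localization formula \cite{AB} therefore gives
\[
D_T=\prod_pZ(\eps_1^p,\eps_2^p,u^p+x).
\]
The same formula on $S$ itself gives
\[
\sum_p\frac{u^p+x}{\eps_1^p\eps_2^p}=0,\qquad
\sum_p\frac{(u^p+x)(u^p+x-\eps_1^p-\eps_2^p)}{2\eps_1^p\eps_2^p}=\frac{L^2+LK_S}2=g-1 .
\]
Hence, by \eqref{eq:Ztilde},
\[
(Q/q)^{g-1}D_T(hs_1,hs_2,hx,q)=\prod_p\widetilde Z(\eps_1^p,\eps_2^p,u^p+x),
\]
and this is admissible by Proposition~\ref{prop:local}. In other words, the coefficient of $Q^i$ in $(Q/q)^{g-1}D_T$ has no terms of total degree less than $i$ in $s_1,s_2,x$. Setting $s_1=s_2=0$ proves the theorem for these surfaces.

In general, the coefficient of $y^dx^mQ^i$ in $\widetilde D^{S,L}$ is a universal polynomial in $(L^2,LK_S,K_S^2,c_2(S))$, by Theorem~\ref{thm:EGL}. For $m<i$ it vanishes on disjoint unions of copies of
\[
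(\PP^2,\oo),\quad(\PP^2,\oo(1)),\quad(\PP^2,\oo(2)),\quad(\PP^1\times\PP^1,\oo).
\]
The invariants of these four pairs are the linearly independent vectors $(0,0,9,3)$, $(1,-3,9,3)$, $(4,-6,9,3)$, $(0,0,8,4)$. The semigroup they generate is Zariski dense in $\Q^4$, so the polynomial is zero.
\end{proof}

\subsection{Relative Hilbert schemes}

\begin{proof}[Proof of Theorem \ref{thm:main}]
As in \cite{KST,GS}, we view $\cC^{[n]}\subset S^{[n]}\times\PP^\delta$ as the zero scheme of the tautological section of the rank $n$ bundle $E=L^{[n]}\boxtimes\oo(1)$. Length $m$ subschemes of $S$ supported at a given point form a family of dimension $m-1$ \cite{Br}. So the fibres of $\pi:\cC^{[n]}\to\PP^\delta$ have dimension at most $n$, and $\cC^{[n]}$ has the expected dimension $n+\delta$. Since it is nonsingular, the section is transverse. Thus $\cC^{[n]}$ has class $c_n(E)$ and normal bundle $E$.

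With $H=c_1(\oo(1))$ we have $c_n(E)/X(E)=\prod_j\phi(l_j+H)$. Therefore, in $H^*(\PP^\delta,\Lambda)[[Q]]$,
\begin{equation}\label{eq:push}
(Q/q)^{g-1}\sum_{n\ge0}q^n\,\pi_*X(T\cC^{[n]})=X(T\PP^\delta)\,\widetilde D^{S,L}(H,q).
\end{equation}
By \eqref{eq:N}, the integral over $\PP^\delta$ of the coefficient of $Q^i$ on the left is $N^i_{\cC/\PP^\delta}$. By Theorem~\ref{thm:D}, the coefficient of $Q^i$ on the right is divisible by $H^i$, so it vanishes for $i>\delta$.
\end{proof}

The divisibility by $H^i$ just established is the version of the conjecture for Hirzebruch classes stated in \cite[Sec.~3]{GS}. We record also the version for universal series, and the consequence which was obtained conditionally in \cite[Sec.~4]{GS}.

\begin{cor}
There are universal series $\widetilde D_1,\dots,\widetilde D_4\in\Lambda[[x,xQ]]$ with
\[
\widetilde D^{S,L}=\widetilde D_1^{L^2}\widetilde D_2^{LK_S}\widetilde D_3^{K_S^2}\widetilde D_4^{c_2(S)} .
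\]
There are universal series $A_1,\dots,A_4\in\Lambda[[s]]$ such that, under the hypothesis of Theorem~\ref{thm:main}, $N^\delta_{\cC/\PP^\delta}$ is the coefficient of $s^\delta$ in $A_1^{L^2}A_2^{LK_S}A_3^{K_S^2}A_4^{c_2(S)}$.
\end{cor}

\begin{proof}
The coefficients of $\log\widetilde D^{S,L}$ are polynomials in the four Chern numbers and are additive under disjoint union, so they are linear. Hence each $\log\widetilde D_j$ is a rational linear combination of series $\log\widetilde D^{S,L}$, and lies in $\Lambda[[x,xQ]]$ by Theorem~\ref{thm:D}. The class $X(T\PP^\delta)$ has constant term $(1-y)^\delta$, so by \eqref{eq:push} $N^\delta_{\cC/\PP^\delta}$ is $(1-y)^\delta$ times the coefficient of $(xQ)^\delta$ in $\widetilde D^{S,L}$. Take $A_j$ to be the image of $\widetilde D_j$ under $x\mapsto0$, $xQ\mapsto(1-y)s$.
\end{proof}

\begin{rem}\label{rem:formal}
In \cite[Sec.~3.2]{GS}, abelian surfaces are used to show, for a certain series $\xi(x,Q)$, that the coefficient of $x^k$ in $\xi^{k+1}$ has degree at most $k+2$ in $Q$ for every $k$. The conclusion $\xi\in\Q[y][[x,xQ]]$ is then presented as a formal consequence. That step needs more input than these bounds. For $\xi=\frac12\big(1+\sqrt{1+4xQ^2}\big)$, Lagrange inversion shows that the coefficients in question are $1,2Q^2,0,0,\dots$, although $\xi\notin\Q[y][[x,xQ]]$. The proof above does not pass through this step, and confirms the theorem as stated there.
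\end{rem}

\end{document}
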